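\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Cox}{\operatorname{Cox}}
\newcommand{\coreg}{\operatorname{coreg}}
\newcommand{\coeff}{\operatorname{coeff}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\oo}{\mathcal{O}}

\newtheorem{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
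\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Absolute Complexities are Discrete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a Calabi--Yau boundary of complexity at most $C$ can be replaced, without raising the complexity, by one whose index is bounded in terms of $C$ alone. Consequently, the absolute complexities of all normal projective varieties form a discrete set. This was known for varieties of Fano type. We also show that complexity less than three forces the Cox ring to be finitely generated whenever the class group is, and that three is optimal. Finally, we construct cluster type covers in complexity less than $5/3$, under a condition on the reduced part of the boundary.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

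All varieties in this paper are defined over $\cc$.

For a normal projective variety $X$, let $\rho(X)$ be the rank of its group of Weil divisors modulo algebraic equivalence. For a divisor $B$, let $|B|$ be the sum of its coefficients. The \emph{complexity} and the \emph{absolute complexity} are
\[
c(X,B)=\dim X+\rho(X)-|B|,\qquad
\widehat c(X)=\inf\{c(X,B)\mid (X,B)\text{ is log Calabi--Yau}\}.
\]
By work of Brown, McKernan, Svaldi and Zong \cite{BMSZ18}, we have $\widehat c(X)\geq 0$, and $\widehat c(X)<1$ only for toric varieties. The next range was described by Enwright, Li and Y\'a\~nez.

\begin{introthm}[{\cite[Theorems 2, 3 and 7]{ELY25}}]\label{thm:ELY}
Let $(X,B)$ be a log Calabi--Yau pair.
\begin{enumerate}
\item If $c(X,B)<2$, then $X$ is of Fano type. Its Cox ring is finitely generated, with at worst a compound Du Val vertex.
\item If $c(X,B)<\frac32$, then $\widehat c(X)\in\{0,1\}$, and this value is attained by a reduced boundary of index at most two.
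\item If $c(X,B)<\frac32$, then $X$ has a finite cover of degree at most two which is of cluster type.
\end{enumerate}
\end{introthm}

We go beyond the range of each of these three statements. The Fano type property already fails for a rational surface of complexity two (Remark \ref{rem:two}). Finite generation, however, persists up to three.

\begin{introthm}\label{thm:cox}
Let $(X,B)$ be a log Calabi--Yau pair with $c(X,B)<3$. If $\Cl(X)$ is finitely generated, for instance if $X$ is rationally connected, then $\Cox(X)$ is finitely generated. In every dimension $n\geq2$, this fails for some log Calabi--Yau pair of complexity three on a smooth rational variety.
\end{introthm}

Our main result extends Theorem \ref{thm:ELY}(2) to every value of the complexity, with no hypothesis on $X$.

\begin{introthm}\label{thm:index}
For every real number $C$ there is a positive integer $N$ with the following property. If $(X,B)$ is a log Calabi--Yau pair, of any dimension, with $c(X,B)\leq C$, then there is a log Calabi--Yau pair $(X,B^+)$ with
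\[
B^+\geq\lfloor B\rfloor,\qquad c(X,B^+)\leq c(X,B),\qquad N(K_X+B^+)\sim0.
\]
If moreover $c(X,B)=\widehat c(X)$, then $B$ is a convex combination of such boundaries $B^+$.
\end{introthm}

In \cite[Question 3.1]{ELY25} it is asked whether the set of absolute complexities is discrete. Theorem \ref{thm:index} settles this.

\begin{introthm}\label{thm:discrete}
For every real number $C$, the set
\[
\{\widehat c(X)\mid X\text{ is a normal projective variety}\}\cap[0,C]
\]
is a finite set of rational numbers. Whenever $\widehat c(X)$ is finite, it is attained by a $\qq$-boundary.
\end{introthm}

For varieties of Fano type, attainment is \cite[Theorem 5]{ELY25}. For the same class, Moraga recently proved discreteness, the index bound for minimizing boundaries and their convex decomposition \cite[Theorems 3.1 and 4.6]{Mor26}. The decomposition in complexity zero is due to Enwright and Figueroa \cite{EF24}. Moraga's proof works with hyperplane sections of the Gorenstein klt singularity $\Spec\Cox(X)$. In general the Cox ring need not be klt or finitely generated, so we use the following inequality instead.

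\begin{introthm}\label{thm:ineq}
Let $(X,B)$ be a $\qq$-factorial dlt log Calabi--Yau pair. Suppose that the components of $B-\lfloor B\rfloor$ are linearly independent in $N^1(X)$, and let $b_1,\dots,b_r$ be their coefficients. Then
\[
\coreg(X,B)+\sum_{i=1}^r(1-b_i)\leq c(X,B).
\]
\end{introthm}

The independence hypothesis can always be arranged by passing to a vertex of a polytope of boundaries, as in \cite[Definition 2.9 and Lemma 5.2]{Mor26}. For minimizing vertices on Fano varieties, \cite[Theorem 3.1]{Mor26} bounds the coregularity by some function of the complexity. Given Theorem \ref{thm:ineq}, we round the coefficients $b_i$ and lift a complement from a log canonical center of bounded dimension.

Theorem \ref{thm:index} bounds the index of a klt variety with $K_X\sim_\qq0$ in terms of $\dim X+\rho(X)$, so it contains a case of the index conjecture. Its proof uses two results from recent preprints: the existence of good minimal models and a bound on pluricanonical characters. They are stated in Theorem \ref{thm:inputs}. Theorems \ref{thm:cox}, \ref{thm:ineq} and \ref{thm:cluster} do not depend on them.

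Our last result is a partial extension of Theorem \ref{thm:ELY}(3).

\begin{introthm}\label{thm:cluster}
Let $(X,B)$ be a log Calabi--Yau pair with $c(X,B)<\frac53$ and $|\lfloor B\rfloor|\geq\dim X+\rho(X)-2$. Then there is a finite surjective morphism $Y\to X$ of degree at most $6$ with $Y$ of cluster type. If $\Cl(X)$ has no $3$-torsion, degree at most $2$ suffices.
\end{introthm}

The condition on $\lfloor B\rfloor$ is automatic when $B$ has at most one fractional component. Thus the theorem applies to the varieties of absolute complexity $\frac32$ in \cite[Theorem 4]{ELY25}. We have not been able to remove this condition.

\section{Preliminaries}

This section fixes terminology and proves the lemmas on strata, adjoint rings and complements that are used later.

\subsection{Log pairs and complexity}
We follow \cite{Kol13} and \cite{ELY25}. Log discrepancies are written $a_E(X,B)$, dlt modifications are $\qq$-factorial, and $\{B\}=B-\lfloor B\rfloor$. A \emph{log Calabi--Yau pair} is a projective lc pair with $K_X+B\sim_\rr0$, or equivalently with $K_X+B\equiv0$ \cite{Gon13}. It is of \emph{cluster type} if it receives a crepant birational map from a toric log Calabi--Yau pair that contracts only toric divisors. A variety is of cluster type if it carries such a pair. An \emph{$N$-complement} of $(X,\Delta)$ is a divisor $\Delta^+\geq\Delta$ with $(X,\Delta^+)$ lc and $N(K_X+\Delta^+)\sim0$.

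Two facts will be used without comment. First, pushing a boundary forward by a birational morphism does not raise its complexity, and preserves it if all exceptional divisors have coefficient one \cite[Lemma 2.41]{EF24}. Second, let $(X,B)$ be $\qq$-factorial dlt, and let $G$ be supported on $B$ with nonpositive coefficients along $\lfloor B\rfloor$. Then for small $t>0$ the pair $(X,B+tG)$ is dlt and has no new lc places.

\begin{theorem}\label{thm:inputs}
The following statements hold.
\begin{enumerate}
\item A projective lc pair with rational boundary and pseudo-effective log canonical divisor has a good minimal model \cite{OAI26a,OAI26b}.
\item Given $d$ and $q$, there is $\ell>0$ such that, for every projective klt pair $(W,\Theta)$ with $\dim W\leq d$ and $q(K_W+\Theta)\sim0$, crepant birational self-maps act on $H^0(W,q(K_W+\Theta))$ by $\ell$-th roots of unity \cite[Theorem 6.1]{OAI26c}, \cite[Corollary 1.5(i)]{HuLS26}.
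\end{enumerate}
\end{theorem}

For a $\qq$-factorial dlt pair, the model in (1) is reached by an MMP with scaling \cite[Theorem 4.1]{Bir12}.

\subsection{Strata and residues}
Here we recall Koll\'ar's results on minimal lc centers.

\begin{definition}
The \emph{strata} of a dlt pair are its lc centers and the variety itself. The \emph{coregularity} of an lc pair is the least dimension of a stratum of a dlt modification.
\end{definition}

The coregularity can be read off from the divisors of coefficient one on any log resolution. Hence, if two projective lc pairs are birational and every lc place of the first is an lc place of the second, then the second has no larger coregularity.

\begin{notation}
A \emph{$q$-form} $\omega$ is a nonzero rational $q$-canonical form. The divisors $\Delta_\omega=-\frac1q\dv\omega$ on the various birational models are crepant to each other. A \emph{divisorial valuation} is a valuation $v=\lambda\ord_E$ with $\lambda\in\qq_{>0}$. Its log discrepancy for $\Delta_\omega$ is $A_\omega(v)=\lambda(1+\frac1q\ord_E\omega)$. By the Hurwitz formula, this number is unchanged when $\omega$ and $v$ are extended to a finite field extension. For a divisorial valuation $v$ of a subfield, we put
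\[
w_\omega(v)=\inf\{A_\omega(v')\mid v'\text{ is a divisorial valuation extending }v\}.
\]
For a fibration with lc generic fiber, $w_\omega(\ord_P)$ is the log canonical threshold of the fiber over the generic point of $P$.
\end{notation}

\begin{theorem}\label{thm:kollar}
Let $f\colon Y\to Z$ be a contraction and $(Y,\Delta)$ a dlt pair with $K_Y+\Delta\sim_{\qq,f}0$. Let $z\in Z$ be a point, and let $W$ be minimal among the strata whose image contains $z$.
\begin{enumerate}
\item Any two choices of $W$ are $\pp^1$-linked, hence birational. The variety $f(W)$ is normal at $z$, and lies in the image of every stratum whose image contains $z$.
\end{enumerate}
Suppose moreover that $\Delta=\Delta_\omega$ for a $q$-form $\omega$ with $q$ even.
\begin{enumerate}
\setcounter{enumi}{1}
\item The algebraic closure of $\cc(f(W))$ in $\cc(W)$ is Galois over $\cc(f(W))$. Each element of the Galois group is induced by a birational self-map of $W$ fixing $\Res_W\omega$.
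\item If $W'$ is chosen in the same way on another birational model over $Z$ on which $\Delta_\omega$ is effective and dlt, then some birational map $W\dashrightarrow W'$ over $Z$ identifies the residues of $\omega$.
\end{enumerate}
\end{theorem}

\begin{proof}
See \cite[Paragraph 8, Theorem 10 and Lemma 20]{Kol11}, and \cite{Amb03} for normality. The maps in (2) and (3) are built there from $\pp^1$-links and blow-ups of snc pairs. These preserve residues of even degree, see \cite[Proposition 14]{Kol11}.
\end{proof}

In particular, all minimal strata of a dlt log Calabi--Yau pair have the same dimension. So adjunction to a component of coefficient one preserves the coregularity of a log Calabi--Yau pair.

\subsection{Extremal pairs}
We next study linear relations among the components of a Calabi--Yau boundary.

\begin{definition}
A log Calabi--Yau pair $(Y,B)$ is \emph{extremal} if it is $\qq$-factorial and dlt, and the components of $\{B\}$ are linearly independent in $N^1(Y)$.
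\end{definition}

The equation $K_Y+B\equiv0$ shows that an extremal pair has rational coefficients.

\begin{lemma}[cf. {\cite[Lemma 5.2]{Mor26}}]\label{lem:vertex}
Let $(X_1,B_1)$ be a dlt modification of a log Calabi--Yau pair $(X,B)$. Let $\mathcal P$ be the polytope of log Calabi--Yau boundaries $\Delta$ on $X_1$ with $\lfloor B_1\rfloor\leq\Delta\leq\lceil B_1\rceil$. If $\Delta$ is a vertex of $\mathcal P$, then every dlt modification $(Y,B_Y)$ of $(X_1,\Delta)$ is extremal. For a vertex maximizing $|\Delta|$, we have $c(Y,B_Y)\leq c(X,B)$.
\end{lemma}

\begin{proof}
Let $G\equiv0$ be supported on $\{B_Y\}$. For small $t$, both $B_Y\pm tG$ push forward to points of $\mathcal P$. No component of $G$ is exceptional over $X_1$, so $G=0$. The last claim holds because $B_1\in\mathcal P$.
\end{proof}

\begin{lemma}\label{lem:relations}
Let $(Y,B)$ be extremal and let $V$ be a minimal stratum. Let $G\equiv0$ be an $\rr$-divisor supported on $B$. If $V\not\subset\Supp G$, then $G=0$.
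\end{lemma}

\begin{proof}
We claim that no minimal stratum $V'$ lies in $\Supp G$. By Theorem \ref{thm:kollar}(1), we may assume that $V$ and $V'$ are directly $\pp^1$-linked. So they lie in a stratum $W$ whose adjoint pair $(W,B_W)$ is plt with $\lfloor B_W\rfloor=V+V'$. Since $W\not\subset\Supp G$, the restriction $G|_W$ is defined. It is numerically trivial and supported on $B_W$, and it has coefficient zero along $V$.

Run a $(K_W+\{B_W\})$-MMP on a small $\qq$-factorialization of $W$. As shown in the proof of \cite[Theorem 10]{Kol11}, it contracts neither $V$ nor $V'$. It ends with a conic fibration of which $V$ and $V'$ are sections, and for which $\{B_W\}$ is vertical. The push-forward of $G|_W$ has degree zero on a general fiber, so $\coeff_{V'}G|_W=0$. The pair $(Y,B)$ is snc at the generic point of $V'$, and hence $V'\not\subset\Supp G$. This proves the claim.

Every component of $\lfloor B\rfloor$ contains a minimal stratum. Thus $G$ is supported on $\{B\}$, and $G=0$ by extremality.
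\end{proof}

\begin{lemma}\label{lem:units}
Let $(Y,B)$ be extremal. Let $t_1,\dots,t_u$ be rational functions whose divisors are linearly independent and supported on $B$. Then the $t_i$ are algebraically independent. If $E$ is an lc place with $\ord_Et_i=0$ for all $i$, then $\ord_E$ is trivial on $\cc(t_1,\dots,t_u)$.
\end{lemma}

\begin{proof}
Let $V$ be a minimal stratum, and let $S_1,\dots,S_k$ be the components of $B$ through it. For $\lambda\in\rr^k_{\geq0}$, let $v_\lambda$ be the corresponding monomial valuation at the generic point of $V$. By Lemma \ref{lem:relations}, the map $\alpha\mapsto(\ord_{S_j}t^\alpha)_j$ is injective on $\zz^u$. So, for $\lambda$ with $\qq$-linearly independent entries, distinct monomials $t^\alpha$ have distinct values, and
\[
v_\lambda\Bigl(\sum c_\alpha t^\alpha\Bigr)=\min\{v_\lambda(t^\alpha)\mid c_\alpha\neq0\}.
\]
This proves algebraic independence. By continuity the formula holds for all $\lambda$. Every lc place is of the form $v_\lambda$ for some $V$, which gives the second claim.
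\end{proof}

\subsection{Adjoint rings}
This subsection contains the finite generation statement needed for Theorem \ref{thm:cox}. It does not use Theorem \ref{thm:inputs}.

\begin{lemma}\label{lem:adjoint}
Let $\pi\colon W\to T$ be a surjective morphism of projective varieties, with $W$ smooth and $\dim W-\dim T\leq2$. Let $A$ be an ample $\qq$-divisor on $T$. Let $(W,\Theta_1),\dots,(W,\Theta_l)$ be lc pairs with rational coefficients, all of whose lc centers dominate $T$. Put $L_j=K_W+\Theta_j+\pi^*A$, and assume that $L_1$ is big. Then, for sufficiently divisible $m$, the ring $\bigoplus_{\alpha\in\zz_{\geq0}^l}H^0(W,\sum_j\alpha_jmL_j)$ is finitely generated.
\end{lemma}

\begin{proof}
We may assume that $\pi$ is a contraction. We adapt the projective bundle construction of \cite[Corollary 1.1.9]{BCHM10}. Take $m\geq2$ divisible, and let $\varpi\colon P=\pp(\bigoplus_j\oo_W(m\Theta_j))\to W$. Write $\xi$ for the tautological class and $T_j\sim\xi-m\varpi^*\Theta_j$ for the coordinate divisors. Let $\Sigma$ be a general member of the linear system spanned by the divisors $T_j+m\varpi^*\Theta_j$, and set $\Gamma=\sum T_j+\frac1m\Sigma$. Then $m(K_P+\Gamma)\sim\xi+m\varpi^*K_W$. So our ring is the section ring of $m(K_P+\Gamma+A)$, where we omit pullbacks of $A$. This divisor is big because $L_1$ is.

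The center of a divisor $E$ over $P$ is not contained in some $T_j$. The base ideal of the linear system then has order at most $m\ord_E\varpi^*\Theta_j$ along $E$. It follows that $(P,\Gamma)$ is lc, and that each of its lc places is an lc place of some $(P,\sum T_i+\varpi^*\Theta_j)$. Hence all its lc centers dominate $T$.

Over the generic point of $T$, the log canonical ring of $(P,\Gamma)$ is, up to truncation, a multigraded adjoint ring in dimension at most two. It is finitely generated, by abundance and finiteness of models for surfaces \cite{SC11}. Thus $(P,\Gamma)$ has a log canonical model over a dense open subset of $T$. Every lc center meets the preimage of this subset, so by \cite[Theorem 1.1]{HX13} there is a log canonical model $(P^c,\Gamma^c)$ over $T$. For $k\gg0$, the divisor $A'=\frac1{k-1}(K_{P^c}+\Gamma^c+kA)$ is ample, and
\[
K_{P^c}+\Gamma^c+A=\bigl(1-\tfrac1k\bigr)(K_{P^c}+\Gamma^c+A').
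\]
An lc pair with an ample divisor added to the boundary has a good minimal model or a Mori fiber space \cite[Theorem 1.5]{HH20}. The lemma follows.
\end{proof}

\subsection{Complements in bounded coregularity}
We now bound complements without a Fano type hypothesis. Complements on Fano type varieties of bounded coregularity are studied in \cite{FFMP25}. Controlling denominators through inertia characters goes back to \cite{FM00}, and is done with residues in \cite{HuLS26}. We need an equivariant version.

\begin{lemma}\label{lem:denominators}
Given $d$ and an even $q>0$, there is $p>0$ with the following property. Let $\mathcal V\to\mathcal T$ be a contraction of relative dimension at most $d$. Let $\omega$ be a $q$-form on $\mathcal V$ with $\Delta_\omega$ effective and klt on the generic fiber. Let $\Sigma$ be a finite group of automorphisms of $\cc(\mathcal T)$, each induced by a birational self-map of $\mathcal V$ fixing $\omega$. Let $v$ be a divisorial valuation of $\cc(\mathcal T)$ whose restriction to $\cc(\mathcal T)^\Sigma$ has value group $\zz$. Then $w_\omega(v)$ lies in $\frac1p\zz$ and depends only on this restriction.
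\end{lemma}

\begin{proof}
The last claim holds because $\Sigma$ permutes the extensions transitively. Write $v=\frac1e\ord_P$ and $w=w_\omega(\ord_P)$, so that $w_\omega(v)=w/e$. The inertia group of $P$ is cyclic of order $e$. Choose a generator $\sigma$ and a uniformizer $z$ with $\sigma^*z=\exp(2\pi i/e)z$, and lift $\sigma$ to a map $\phi$ fixing $\omega$. We may adjoin $z^{1/l}$, letting $\phi$ multiply it by $\exp(2\pi i/el)$. This multiplies both $w$ and $e$ by $l$, so we may assume that $w\in\zz$. Then $\omega'=z^{-qw}\omega$ satisfies
\[
w_{\omega'}(\ord_P)=0,\qquad \phi^*\omega'=\chi\omega',\qquad \chi=\exp(-2\pi iqw/e).
\]

Work over a neighborhood of the generic point of $P$, on a model of $\mathcal T$ where $P$ is a divisor. On a log resolution, let $\Theta$ be the reduced fiber over $P$ plus the positive horizontal part of $\Delta_{\omega'}$. Subtracting a small multiple of the fiber makes $\Theta$ klt, so it has a relative good minimal model by \cite[Theorem 1.1]{HX13}. On this model, the effective divisor $\Theta-\Delta_{\omega'}$ is relatively $\qq$-linearly trivial, hence a multiple of the fiber. The multiple is zero, because $\Theta$ is lc and $w_{\omega'}(\ord_P)=0$. So $\Delta_{\omega'}$ is effective and dlt on this model.

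Let $W$ be a minimal stratum mapping onto $P$. Since $\sigma$ is the identity on $P$, Theorem \ref{thm:kollar}(3) gives a birational self-map of $W$ over $P$ that multiplies $\Res_W\omega'$ by $\chi$. After composing with a map from Theorem \ref{thm:kollar}(2), it acts trivially on the Stein factorization of $W\to P$. It therefore acts on a general connected fiber, which is a klt Calabi--Yau pair of dimension at most $d$. Theorem \ref{thm:inputs}(2) gives $\chi^\ell=1$, and we take $p=q\ell$.
\end{proof}

\begin{lemma}\label{lem:complements}
Given $d$ and $q$, there is a multiple $N$ of $q$ with the following property. Let $(Y,\Delta)$ be a projective lc pair of coregularity at most $d$, with $q\Delta$ integral and $-(K_Y+\Delta)$ semi-ample. Then $(Y,\Delta)$ has an $N$-complement.
\end{lemma}

\begin{proof}
We may assume that $q$ is even and that $(Y,\Delta)$ is $\qq$-factorial and dlt. Let $V$ be a minimal stratum of dimension at most $d$, with klt adjoint pair $(V,\Delta_V)$.

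\emph{Step 1: the anticanonical cone.} Choose a $q$-form $\xi$ such that the support of $L=-\dv\xi-q\Delta$ does not contain $V$. Set
\[
\mathcal Y=\Spec_Y\bigoplus_{j\geq0}\oo_Y(jL)\tau^j,\qquad R=H^0(\mathcal Y,\oo_{\mathcal Y}),\qquad \omega=\tau\,\xi\wedge(d\tau/\tau)^{q}.
\]
Since $L$ is semi-ample, $f\colon\mathcal Y\to\Spec R$ is a contraction. The divisor $\Delta_\omega$ is the pullback of $\Delta$ plus $1-\frac1q$ times the zero section. Locally over $Y$, the variety $\mathcal Y$ is a quasi-\'etale quotient of $\widetilde Y\times\mathbb A^1$, where $\widetilde Y$ is the index one cover of $L$. Moreover, $L$ is Cartier at the generic point of each stratum. Hence $(\mathcal Y,\Delta_\omega)$ is dlt, and its strata are the preimages of those of $(Y,\Delta)$.

Let $\mathcal V$ be the stratum over $V$, and write $f(\mathcal V)=\Spec R'$ for a graded quotient $R'$ of $R$. By Theorem \ref{thm:kollar}(1), $R'$ is normal at the vertex, hence normal. Let $\delta$ be the greatest common divisor of its degrees. Choose a homogeneous element $\theta=\psi\tau^\delta$ of its fraction field, with $\psi\in\cc(V)^*$. By \cite{Dem88},
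\[
R'=\bigoplus_{j\geq0}H^0(Z,\lfloor jD\rfloor)\theta^j
\]
for an ample $\qq$-divisor $D$ on $Z=\Proj R'$. The morphism $h\colon V\to Z$ satisfies $h^*D=\delta L|_V+\dv\psi$. Put $m=q\delta$, $\eta=(\Res_V\xi)^\delta/\psi$ and $\omega_{\mathcal V}=\Res_{\mathcal V}\omega$. Then
\begin{equation}\label{eq:forms}
\Delta_\eta=\Delta_V+\tfrac1mh^*D,\qquad
\omega_{\mathcal V}^\delta=\delta^{-m}\,\theta\,\eta\wedge(d\theta/\theta)^m.
\end{equation}

\emph{Step 2: denominators.} By Theorem \ref{thm:kollar}(2), Lemma \ref{lem:denominators} applies to $\omega_{\mathcal V}$ and the Stein factorization of $\mathcal V\to\Spec R'$. The invariant field is $\cc(Z)(\theta)$. As $\cc(\mathcal V)$ is finite over $\cc(V)(\theta)$, we can compute thresholds on $V\times\mathbb A^1_\theta$ using \eqref{eq:forms}.

The threshold over $\{\theta=0\}$ is $\frac1m$. Therefore $m$ divides $p$.

Next, let $V\to T\to Z$ be the Stein factorization of $h$, and let $P$ be a prime divisor over $Z$. We apply the lemma to the divisor $P\times\mathbb G_m$. It shows that the number $w_P=w_\eta(v)$ is the same for all extensions $v$ of $\ord_P$ to $\cc(T)$, and that $w_P\in\frac1p\zz$.

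\emph{Step 3: a complement on $V$.} By \eqref{eq:forms}, the threshold of $(V,\Delta_V)$ over $P$ is $t_P=w_P+\frac1m\ord_PD>0$. Define b-divisors on $Z$ by
\[
\mathbf B=\sum_P(1-t_P)P,\qquad \mathbf K+\mathbf B+\mathbf M=-\tfrac1m\overline D.
\]
The coefficient of $\mathbf M$ at $P$ is congruent to $w_P$ modulo $\zz$, so $p\mathbf M$ is integral. By Step 2 and the Hurwitz formula, the pullback of $\mathbf M$ to $T$ is the moduli b-divisor of $(V,\Delta_V)\to T$. The latter descends to a nef divisor on some model \cite[Theorem 0.2]{Amb04}. Choose a smooth model of $Z$ whose normalization in $\cc(T)$ dominates that model. On it, $p\mathbf M$ descends to a nef Cartier divisor. Thus $(Z,\mathbf B_Z+\mathbf M)$ is generalized klt with ample anti-log canonical divisor $D/m$. In particular, $Z$ is of Fano type.

Let $P\subset Z$ be a prime divisor, and let $Q\subset V$ be a prime divisor dominating it, with multiplicity $e$ in the pullback of $P$. By adjunction, $\coeff_Q\Delta_V=1-r/l$ for an integer $l>0$ and some $r\in\frac1q\zz\cap(0,1]$. By \eqref{eq:forms}, $el\ord_PD$ is an integer, so $elt_P\in\frac1p\zz$. Also $elt_P\leq r\leq1$. Hence the coefficients of $\mathbf B_Z$ lie in the hyperstandard set attached to $\frac1p\zz\cap[0,1]$.

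We can now apply \cite[Theorem 1.10]{Bir19}. It bounds the complements of generalized lc pairs on Fano type varieties with nef anti-log canonical divisor, in terms of the dimension, the hyperstandard set and the Cartier index of $\mathbf M$. We get a multiple $N$ of $p$, depending only on $d$ and $p$, and an effective divisor $J$ such that $(Z,\mathbf B_Z+J+\mathbf M)$ is generalized lc and $NJ=\frac NmD+\dv\varphi$ for some $\varphi\in\cc(Z)$. If $Z$ is a point, we take $\varphi=1$. Since $\ord_PJ\leq t_P$ for all $P$, the pair $(V,\Delta_V+h^*J)$ is lc.

\emph{Step 4: lifting.} The element $\varphi\theta^{N/m}\in R'$ lifts to some $g\in R$ of degree $N/q$. It defines an effective divisor $G\sim-N(K_Y+\Delta)$. Consider the pairs $(\mathcal Y,\Delta_\omega+\frac sN\dv g)$. The induced pair on $\mathcal V$ is klt for $s=0$. For $s=1$, it has the same log discrepancies as $(V,\Delta_V+h^*J)\times(\pp^1,0+\infty)$, so it is lc. It is therefore klt for $0\leq s<1$.

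Suppose that the largest $s$ for which the pair on $\mathcal Y$ is lc satisfies $s<1$. This pair has an lc center inside $\{g=0\}$. The center is $\mathbb G_m$-invariant, so its image in $\Spec R$ contains the vertex. Take a dlt modification that is an isomorphism at the generic point of $\mathcal V$. The strict transform of $\mathcal V$ is a minimal stratum, because its adjoint pair is klt. Theorem \ref{thm:kollar}(1) then shows that $g$ vanishes on $\Spec R'$, a contradiction.

So the pair on $\mathcal Y$ is lc for $s=1$. By the local description in Step 1, $(Y,\Delta+\frac1NG)$ is lc.
\end{proof}

\subsection{Rounding coefficients}
The aim of this subsection is to reduce arbitrary coefficients to the situation of Lemma \ref{lem:complements}. The reduction from coregularity to dimension is in the spirit of \cite{FMP22}.

\begin{notation}
Fix an integer $d\geq1$. For a sequence $a\in[0,1]^\nn$, put $\df(a)=\sum_i(1-a_i)$. Let $\mathcal K_d$ be the set of nondecreasing sequences with $\df(a)\leq d$, with the supremum norm $\|\cdot\|$. The function $\df$ is lower semicontinuous, and $1-a_i\leq d/i$ on $\mathcal K_d$. Hence $\mathcal K_d$ is compact.
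\end{notation}

\begin{lemma}\label{lem:local}
Let $a\in\mathcal K_d$. There are $\epsilon>0$ and a rational sequence $\beta\in[0,1]^\nn$, with $\beta_i=1$ for $i\gg0$, $\|\beta-a\|<\epsilon$ and $\df(\beta)\leq\df(a)$, that have the following property. Let $Y$ be $\qq$-factorial of dimension at most $d+1$, and let $S,F_1,\dots,F_r$ be effective integral divisors on $Y$. If $(Y,S+\sum\gamma_iF_i)$ is lc for some $\gamma\in[0,1]^\nn$ with $\|\gamma-a\|<\epsilon$, then $(Y,S+\sum\beta_iF_i)$ is lc.
\end{lemma}

\begin{proof}
The finite sums of elements of $\{1,a_1,a_2,\dots\}$ form a DCC set. By the ACC for log canonical thresholds \cite[Theorem 1.1]{HMX14}, there is $\delta>0$ such that no threshold with these coefficients, in dimension at most $d+1$, lies in $[1-\delta,1)$. Choose $\epsilon$ with $2\epsilon\leq\delta a_i$ for all positive $a_i$. Choose $i_0$ with $1-a_{i_0}<\epsilon/2$, and let $a'$ be obtained from $a$ by setting all terms after the $i_0$-th equal to $1$. If $\|\gamma-a\|<\epsilon$, then $\gamma_i\geq(1-\delta)a_i'$ for all $i$. So the hypothesis implies that $(Y,S+\sum a_i'F_i)$ is lc.

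By the existence of uniform lc polytopes \cite[Theorem 5.6]{HLS19}, the pair stays lc when $(a'_1,\dots,a'_{i_0})$ moves in a neighborhood inside the smallest rational affine space containing it. This neighborhood depends only on $d$ and $a'$. Choose in it a rational point within distance less than $\epsilon/2$ whose coordinate sum is not smaller, and extend it by ones to obtain $\beta$.
\end{proof}

For the rest of this subsection, we fix $a$, $\epsilon$ and $\beta$ as in Lemma \ref{lem:local}.

\begin{definition}
Let $\gamma\in(0,1]^\nn$ be rational with $\|\gamma-a\|<\epsilon$. A couple of divisors $(\Delta,\Theta)$ is \emph{admissible} for $\gamma$ if for every prime divisor $P$ there are $m_P\in\zz_{>0}\cup\{\infty\}$ and a finitely supported sequence $k_P$ of nonnegative integers with
\[
\coeff_P\Delta=1-\frac{1-k_P\cdot\gamma}{m_P}\leq1,\qquad
\coeff_P\Theta=1-\frac{1-k_P\cdot\beta}{m_P}.
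\]
\end{definition}

In this case $\Supp\Theta\subset\Supp\Delta$. Lemma \ref{lem:local}, applied on a curve, shows that the coefficients of $\Theta$ are at most one. Admissibility is preserved by birational push-forward and by restriction to general fibers.

\begin{lemma}\label{lem:adjunction}
Let $(Y,\Delta)$ be $\qq$-factorial and lc, and let $(\Delta,\Theta)$ be admissible. If $m_S=\infty$, then the differents of $\Delta$ and $\Theta$ on the normalization of $S$ form an admissible couple.
\end{lemma}

\begin{proof}
Fix a codimension one point of the normalization. If $(Y,S)$ is not plt at its image, then no other component of $\Delta$ passes through that image, and both coefficients are $1$. Otherwise, the coefficients are
\[
1-\frac1l+\frac1l\sum_{P\neq S}n_P\coeff_P(\cdot),
\]
with the same integers $l\geq1$ and $n_P\geq0$ for both divisors. Log canonicity gives $\sum n_P\coeff_P\Delta\leq1$.

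If $\sum n_P(1-1/m_P)\geq1$, then equality holds and all $n_Pk_P/m_P$ vanish. So both coefficients are $1$. In the remaining case, at most one $P$ with $n_P>0$ has $m_P>1$, and it has $n_P=1$ and $m_P<\infty$. Let $m$ be this value of $m_P$, or $1$ if there is no such $P$. The required data are $lm$ and $\sum n_P(m/m_P)k_P$.
\end{proof}

\begin{lemma}\label{lem:psef}
Let $(Y,\Gamma)$ be a log Calabi--Yau pair with rational coefficients and coregularity at most $d$. Let $(\Delta,\Theta)$ be admissible, with $\Delta\leq\Gamma$ and $K_Y+\Theta$ $\qq$-Cartier. Then $-(K_Y+\Theta)$ is pseudo-effective.
\end{lemma}

\begin{proof}
We use induction on $\dim Y$, the case of a point being trivial. Pass to a dlt modification, and reset $m_P=\infty$ for all components $P$ of $\lfloor\Gamma\rfloor$. This can only increase the push-forward of $\Theta$, so it suffices to treat the new data. Now $G=\Gamma-\Theta\equiv-(K_Y+\Theta)$ is supported on $\{\Gamma\}$. Suppose that $G$ is not pseudo-effective. For small $t>0$, a $(K_Y+\Gamma+tG)$-MMP with scaling ends with a Mori fiber space $Y'\to T$ \cite[Corollary 1.3.3]{BCHM10}. All its steps are $G$-negative and crepant for $(Y,\Gamma)$.

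Suppose that a component $S$ of $\lfloor\Gamma\rfloor$ is contracted at some step, or that its map to $T$ has general fibers of positive dimension. On the corresponding model, $S$ is covered by $G$-negative curves. So the restriction of $G$ to its normalization is not pseudo-effective. This contradicts Lemma \ref{lem:adjunction} and the induction hypothesis.

Therefore either $Y'\to T$ has relative dimension one, or $\lfloor\Gamma\rfloor=0$ and $\dim Y\leq d$. In both cases the general fiber has dimension at most $d$. If $\dim T>0$, this fiber contradicts the induction hypothesis.

So $Y'$ is a $\qq$-factorial klt variety of Picard rank one and dimension at most $d$. It is Fano, since $G'\neq0$ forces $\Gamma'\neq0$. Choose an ample $\qq$-divisor $L$ with fractional part $\sum_{1<m_P<\infty}\frac1{m_P}P$. The cone $\Spec\bigoplus_jH^0(Y',\lfloor jL\rfloor)$ has finite class group \cite{Wat81}, and $\Delta'$ and $\Theta'$ induce on it boundaries
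\[
S+\sum\gamma_iF_i\quad\text{and}\quad S+\sum\beta_iF_i.
\]
Here $S=\sum_{m_P=\infty}\widetilde P$ and $F_i=\sum_{m_P<\infty}k_{P,i}\widetilde P$, where $\widetilde P$ is the cone over $P$. The first boundary is lc, because $(Y',\Delta')$ is lc and $-(K_{Y'}+\Delta')$ is nef. The second is not lc at the vertex, because $K_{Y'}+\Theta'$ is ample (see \cite[Sections 3.1 and 9.3]{Kol13}). This contradicts Lemma \ref{lem:local}.
\end{proof}

\begin{lemma}\label{lem:rounding}
There is $N>0$, depending only on $d$ and $\beta$, such that $N\beta$ is integral and the following holds. Let $(Y,B)$ be an extremal pair of coregularity at most $d$, with $\{B\}=\sum_{i=1}^rb_iF_i$ for distinct prime divisors $F_i$. Put $b_i=1$ for $i>r$, and assume that $\|b-a\|<\epsilon$. Then $(Y,\lfloor B\rfloor+\sum\beta_iF_i)$ has an $N$-complement.
\end{lemma}

\begin{proof}
Put $\Theta=\lfloor B\rfloor+\sum\beta_iF_i$ and $G=B-\Theta$. By Lemma \ref{lem:psef} with $\gamma=b$, the divisor $G$ is pseudo-effective. By Theorem \ref{thm:inputs}(1), for small rational $t>0$ there is a $(K_Y+B+tG)$-MMP $Y\dashrightarrow Y'$ ending with $G'$ semi-ample. For every divisor $E$ over $Y$ and every $s\geq0$, the negativity lemma gives
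\begin{equation}\label{eq:monotone}
a_E(Y',B'-sG')\leq a_E(Y,B-sG).
\end{equation}
The right side is zero when $E$ is an lc place of $(Y,B)$. Let $s\in[0,1]$ be maximal with $(Y',B'-sG')$ lc. By \eqref{eq:monotone}, this pair has coregularity at most $d$.

Suppose that $s<1$. The couple $(B'-sG',\Theta')$ is admissible for $\gamma=(1-s)b+s\beta$. For a general $0\leq H\sim_\qq G'$, the boundary $\Gamma=B'-sG'+sH$ is log Calabi--Yau of coregularity at most $d$. By maximality of $s$, it has an lc place $E_0$ with $a_{E_0}(Y',\Theta')<0$, which is necessarily exceptional. Let $\mu\colon Y''\to Y'$ be a dlt modification of $(Y',\Gamma)$ extracting $E_0$. Give its exceptional divisors $E_j$ the value $m_{E_j}=\infty$. We obtain an admissible couple $(\Delta'',\Theta'')$ with
\[
-(K_{Y''}+\Theta'')\equiv\mu^*G'-\sum_ja_{E_j}(Y',\Theta')E_j.
\]
The exceptional term has a positive coefficient. So some $E_j$ is covered by $\mu$-contracted curves on which this divisor is negative (see the proof of \cite[Lemma 3.6.2]{BCHM10}). After adjunction to $E_j$, this contradicts Lemmas \ref{lem:adjunction} and \ref{lem:psef}.

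Hence $s=1$, and Lemma \ref{lem:complements} gives an $N$-complement of $(Y',\Theta')$. By \eqref{eq:monotone}, its crepant transform on $Y$ is an $N$-complement of $(Y,\Theta)$.
\end{proof}

\section{Complexity Less Than Three}

This section is devoted to Theorem \ref{thm:cox}. The number three enters through Zariski's finiteness theorem: the regular functions on a normal variety of dimension at most two over a field form a finitely generated algebra (\cite{Zar54}, see also \cite[Section 6]{Sch00}).

\begin{proof}[Proof of Theorem \ref{thm:cox}]
Finite generation of the Cox ring passes to the target of a birational morphism \cite[Proposition 4.1.3.1]{ADHL15}. By Lemma \ref{lem:vertex}, we may thus assume that $(X,B)$ is extremal. Since $\Cl(X)$ is finitely generated, $\Cl(X)_\rr=N^1(X)$.

For a line bundle $L$, equip $\pp(\oo_X\oplus L)$ with the pullback of $B$ plus its two coordinate sections. The result is extremal of the same complexity, and the components of its boundary generate the class of $L$. A $\qq$-factorial image of a Mori dream space is a Mori dream space \cite{Oka16}. Repeating this construction, we may assume that the components of $B$ span $\Cl(X)_\qq$.

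Let $U=X\setminus\Supp B$. Choose units $t_1,\dots,t_u$ on $U$ whose divisors form a basis of the relations among the components of $B$. There are $\rho(X)+u$ components, so
\[
\dim X-u\leq c(X,B)<3.
\]
By Lemma \ref{lem:units}, the map $U\to\mathbb G_m^u$ is dominant. Its generic fiber has dimension at most two. By Zariski's theorem, there are $g_1,\dots,g_k\in\oo(U)$ that generate the regular functions on this fiber over $\cc(t_1,\dots,t_u)$. We include $1$ and all $t_i^{\pm1}$ among them.

Let $g$ be a general linear combination of the $g_j$, and let $h$ be a general linear combination of $1,t_1,\dots,t_u$. For small rational $\epsilon>0$, set
\[
\Delta=B+\epsilon\dv(gh).
\]
This divisor is effective, and its support contains that of $B$. On a log resolution of $(X,B)$ and of both linear systems, each of $\dv g$ and $\dv h$ is a general member of a free system minus an effective polar divisor. It follows that $(X,\Delta)$ is log Calabi--Yau. It also follows that each of its lc places $E$ is an lc place of $(X,B)$ with $\ord_Eg_j\geq0$ for all $j$. In particular, $\ord_Et_i=0$. By Lemma \ref{lem:units} and the choice of the $g_j$,
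\begin{equation}\label{eq:fixed}
\ord_E\text{ is trivial on }\cc(t_1,\dots,t_u)\text{ and nonnegative on }\oo(U).
\end{equation}

Let $(Y,\Delta_Y)$ be a dlt modification of $(X,\Delta)$, and let $B_Y$ be the log pullback of $B$. Then $Y\setminus\Supp B_Y=U$, and $\Supp\lfloor\Delta_Y\rfloor\subset\Supp B_Y\subset\Supp\Delta_Y$. Let $\Lambda$ be the group of integral divisors supported on $B_Y$. Let $\Lambda^-\subset\Lambda$ be the submonoid of divisors with nonpositive coefficients along $\lfloor\Delta_Y\rfloor$.

For $0\neq\varphi\in\oo(U)$, let $D_\varphi$ be the part of $-\dv\varphi$ supported on $B_Y$. By \eqref{eq:fixed}, $D_\varphi\in\Lambda^-$. If $D\in\Lambda$ and $0\neq\varphi\in H^0(Y,D)$, then $\varphi\in H^0(Y,D_\varphi)$ and $D\geq D_\varphi$. So the ring $R(\Lambda)=\bigoplus_{D\in\Lambda}H^0(Y,D)$ is generated by $R(\Lambda^-)$ and the canonical sections of the components of $B_Y$. Since $\Lambda$ spans $\Cl(Y)_\qq$, it remains to prove that $R(\Lambda^-)$ is finitely generated.

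A very ample divisor in $\Lambda$ equals $D_\varphi$ for a general section $\varphi$. We can therefore choose generators $G_1,\dots,G_l$ of $\Lambda^-$ with $G_1$ ample. For small rational $\delta>0$, the pairs $(Y,\Delta_Y+\delta G_j)$ are dlt, with no new lc places. Let $\mu\colon W\to Y$ be a log resolution of all our data, on which $\pi=(1:t_1:\dots:t_u)\colon W\to\pp^u$ is a morphism. Let $A$ be the hyperplane defined by $h$, and write
\[
\mu^*(K_Y+\Delta_Y+\delta G_j)=K_W+\Theta_j-E_j+\epsilon\pi^*A,
\]
where $\Theta_j$ and $E_j$ are effective without common components. Since $\Delta_Y+\delta G_j\geq\epsilon\mu_*\pi^*A$, the divisor $E_j$ is $\mu$-exceptional. The pair $(W,\Theta_j)$ is lc, and its lc centers dominate $\pp^u$ by \eqref{eq:fixed}. Moreover,
\[
K_W+\Theta_j+\epsilon\pi^*A\sim_\qq\delta\mu^*G_j+E_j.
\]
By Lemma \ref{lem:adjoint}, a Veronese subring of finite index of $\bigoplus_\alpha H^0(Y,\sum\alpha_jG_j)$ is finitely generated. Hence so are this ring and its quotient $R(\Lambda^-)$.

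It remains to give the examples. Take the smooth toric surface whose rays pass through the nine boundary lattice points of the triangle with vertices $(2,-1)$, $(-1,2)$ and $(-1,-1)$. Its boundary consists of three $(-1)$-curves and six $(-2)$-curves. Blow up an interior point of each $(-1)$-curve. We obtain a log Calabi--Yau pair $(X,B)$ with $\rho(X)=10$ and $B$ a cycle of nine $(-2)$-curves, so $c(X,B)=3$. As one of the points moves, $\oo_B(B)$ takes every value in $\operatorname{Pic}^0(B)\cong\mathbb G_m$. For a non-torsion value, $B$ is nef and not semi-ample, so $X$ is not a Mori dream space. Products with projective spaces and their toric boundaries give examples in all higher dimensions.
\end{proof}

\begin{remark}\label{rem:two}
Let $E$ be an elliptic curve, and let $X$ be the quotient of $E\times\pp^1$ by $(e,x)\mapsto(-e,-x)$. This surface is rational, and the image of $E\times\{0,\infty\}$ is a log Calabi--Yau boundary of complexity two. The quotient map is quasi-\'etale, so $X$ is not of Fano type.
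\end{remark}

\section{Pairs of Bounded Complexity}

Here we prove Theorems \ref{thm:index}, \ref{thm:discrete} and \ref{thm:ineq}, beginning with the last one.

\begin{proof}[Proof of Theorem \ref{thm:ineq}]
Let $k$ be the number of components of $B$, and let $V$ be a minimal stratum. The numerically trivial divisors supported on $B$ form a vector space of dimension at least $k-\rho(X)$. By Lemma \ref{lem:relations}, each of them is determined by its coefficients along the $\dim X-\dim V$ components through $V$. Thus $\dim V\leq\dim X+\rho(X)-k$. Since $|B|=k-\sum(1-b_i)$, the inequality follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:index}]
Fix an integer $d\geq\max\{C,1\}$. For $a\in\mathcal K_d$, let $\epsilon_a$, $\beta_a$ and $N_a$ be given by Lemmas \ref{lem:local} and \ref{lem:rounding}. The set
\[
\mathcal U_a=\{b\in\mathcal K_d\mid \|b-a\|<\epsilon_a,\ \df(b)>\df(a)-1/N_a\}
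\]
is an open neighborhood of $a$. Finitely many of these sets cover $\mathcal K_d$. Let $N$ be the product of the corresponding $N_a$.

Let $(Y,B_Y)$ be an extremal pair of complexity at most $C$. We claim that one of the following holds:
\begin{enumerate}
\item[(i)] $N(K_Y+B_Y)\sim0$, or
\item[(ii)] $(Y,\lfloor B_Y\rfloor)$ has an $N$-complement $B_Y^+$ with $|B_Y^+|>|B_Y|$.
\end{enumerate}
List the coefficients of $\{B_Y\}=\sum b_iF_i$ in increasing order, and extend the list by ones. By Theorem \ref{thm:ineq}, the coregularity is at most $d$ and $b\in\mathcal K_d$. Choose a member $\mathcal U_a$ of the cover containing $b$, and put $\Theta=\lfloor B_Y\rfloor+\sum\beta_{a,i}F_i$. Then
\[
|\Theta|-|B_Y|\geq\df(b)-\df(\beta_a)\geq\df(b)-\df(a)>-1/N_a.
\]
Lemma \ref{lem:rounding} gives an $N_a$-complement $B_Y^+\geq\Theta$. Both divisors have coefficients in $\frac1{N_a}\zz$. If they differ, then $|B_Y^+|\geq|\Theta|+1/N_a>|B_Y|$, which is (ii). If they agree, then $B_Y-\Theta$ is numerically trivial and supported on $\{B_Y\}$. By extremality $B_Y=\Theta=B_Y^+$, which gives (i).

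Now let $(X,B)$ be as in the theorem, and use the notation of Lemma \ref{lem:vertex}. Choose a vertex of $\mathcal P$ maximizing the sum of the coefficients, and apply the claim to its dlt modification $(Y,B_Y)$. The push-forward of $B_Y$ in case (i), or of $B_Y^+$ in case (ii), is the required boundary $B^+$.

Finally, assume that $c(X,B)=\widehat c(X)$. Then $B_1$ maximizes the sum of the coefficients on $\mathcal P$, so it is a convex combination of maximizing vertices. Case (ii) cannot occur for any of them, as it would give a boundary on $X$ of complexity less than $\widehat c(X)$. So all of them satisfy (i), and we push the convex combination forward to $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:discrete}]
Let $N$ be given by Theorem \ref{thm:index} for the bound $C+1$. If $\widehat c(X)\leq C$, then $\widehat c(X)$ is the infimum of the complexities of the $N$-complements of $(X,0)$. These lie in $\frac1N\zz_{\geq0}$. So the infimum is attained, and it lies in $\frac1N\zz\cap[0,C]$.
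\end{proof}

The compactness argument gives no value for $N$.

\begin{question}
How fast does the optimal $N$ in Theorem \ref{thm:index} grow with $C$?
\end{question}

\section{Cluster Type Covers}

We close by proving Theorem \ref{thm:cluster}. We put the Cox ring into a normal form, and then exhibit a torus in a double cover.

\begin{proof}[Proof of Theorem \ref{thm:cluster}]
By Theorem \ref{thm:ELY}, the variety $X$ is of Fano type, and we may assume that $\widehat c(X)\geq\frac32$. Being of cluster type is unaffected by small modifications, so we may also assume that $X$ is $\qq$-factorial. Put $d=\dim X+\rho(X)$. By \cite[Theorems 2 and 3, Subsection 2.7]{ELY25}, the variety $\overline X=\Spec\Cox(X)$ is a $\Cl(X)$-homogeneous hypersurface $\{f=0\}\subset\mathbb A^{d+1}$. It is singular at the origin, the quadratic part of $f$ has rank at most one, and $B$ induces an lc pair on $\overline X$.

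Let $t_1,\dots,t_{d-2}$ be homogeneous polynomials defining distinct components of $\lfloor B\rfloor$. The remaining coefficients of $B$ add up to $\lambda=2-c(X,B)>\frac13$. Let $\mathfrak m$ be the ideal of the origin. By inversion of adjunction, every monomial valuation $v$ at the origin, with sum of weights $A(v)$, satisfies
\begin{equation}\label{eq:weights}
A(v)\geq v(f)+\sum_iv(t_i)+\lambda v(\mathfrak m).
\end{equation}

Suppose that the linear parts of the $t_i$ span a space of dimension $d-2-j$. Give weight $2$ to a basis of this space and weight $1$ to complementary coordinates. Then \eqref{eq:weights} gives $3-j\geq v(f)+\lambda$, so $j=0$ and $v(f)=2$. After completing the square, we obtain homogeneous coordinates $x,y,z,t_1,\dots,t_{d-2}$ with
\[
f=x^2-g(y,z,t),\qquad g\in\mathfrak m^3.
\]
The cubic part $g_3$ of $g(y,z,0)$ is not a multiple of a cube. Otherwise, after a linear change, it would be a multiple of $y^3$. The weights $(6,4,3,12,\dots,12)$ in \eqref{eq:weights} would then give $13\geq12+3\lambda$, which is false.

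We next arrange that $g_3$ contains $y^2z$ and not $y^3$. If $\deg y=\deg z$, we choose $z$ to be a simple linear factor of $g_3$. If the degrees differ and $g_3$ has a mixed term, we need at most to exchange $y$ and $z$. In the remaining case, $g_3=y^3+z^3$ after scaling, and $\deg y-\deg z$ has order three. We then pass to the grading by the quotient of $\Cl(X)$ by this element, which puts us in the first case. Let $H$ be the quasitorus of the grading now in use. It has index $1$ or $3$ in the characteristic quasitorus of $X$.

Coarsen to a positive $\qq$-grading in which $f$ has weight $1$. Let $\alpha$ be the weight of $y$, so that $z$ has weight $1-2\alpha$. If $\alpha\geq\frac13$, then $g$ is quadratic in $y$. If $\alpha<\frac13$, comparing weights gives
\[
g=a(t)z^2+b(y,t)z+e(y,t),
\]
where $b$ is monic quadratic in $y$ after scaling. If $a\neq0$, then $\alpha>\frac14$, so $e$ is at most cubic in $y$. Whether or not $a$ vanishes, adding to $z$ the quotient of $e$ by $b$ makes $g$ quadratic in $y$.

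In all cases, the coefficient of $y^2$ is now $z$ plus a polynomial in $t$, and we take it as the new $z$. Translating $y$ by a polynomial in $z$ and $t$ removes the terms that are linear in $y$ and divisible by $z$. All these changes are homogeneous, and they lead to
\[
f=x^2-y^2z+2r(t)y-p(z,t).
\]

Adjoin $s$ with $s^2=z$ and $\deg s=\deg x-\deg y$. The elements $u=x-ys$ and $w=us+r(t)$ are homogeneous, and the equation becomes
\[
u^2+2yw-p(s^2,t)=0.
\]
Since $\overline X$ is normal, $r$ and $p$ do not both vanish, so this hypersurface is irreducible and reduced. Let $\overline Y$ be its normalization. Where $swt_1\cdots t_{d-2}\neq0$, we can solve for $u=(w-r)/s$ and $y=(p-u^2)/2w$. So this open subset is a torus $\mathbb G_m^d$ with coordinates $s,w,t_1,\dots,t_{d-2}$.

The residue generator of the dualizing sheaf of the hypersurface is, up to a scalar, $w^{-1}du\wedge ds\wedge\bigwedge dt_i$. Dividing it by $t_1\cdots t_{d-2}$ gives
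\[
\Omega=\frac{dw}w\wedge\frac{ds}s\wedge\bigwedge_i\frac{dt_i}{t_i}.
\]
It follows that $\dv\Omega\leq0$ on $\overline Y$.

Let $\widehat Y\subset\overline Y$ be the open subset lying over the smooth locus of $X$. Its complement has codimension at least two, and $H$ acts freely on it. The quotient $\widehat Y/H$ is finite over the smooth locus of $X$, of degree $2$ or $6$. It is an open subset, with complement of codimension at least two, of the normalization $Y$ of $X$ in its function field.

The group $H$ acts on $\mathbb G_m^d$ by translations, so $\mathbb G_m^d/H$ is a torus. Away from a subset of codimension at least two, this torus is an open subset of $Y$. The form $\Omega$ descends to its invariant volume form $\Omega_Y$, and $B_Y=-\dv\Omega_Y$ is effective. Thus $(Y,B_Y)$ receives a crepant birational map from a toric log Calabi--Yau pair that contracts only toric divisors. Hence $Y$ is of cluster type. Degree $6$ was needed only when $\Cl(X)$ has $3$-torsion.
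\end{proof}

The condition on $\lfloor B\rfloor$ was used to find a homogeneous coordinate plane on which the cubic part of $g$ is not a multiple of a cube. No such plane exists when this cubic part is a product of three variables of distinct degrees.

\begin{question}
Does every variety of absolute complexity $\frac32$ have a finite cover of cluster type?
\end{question}

\end{document}
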